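\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Sym{\operatorname{Sym}}
\def\gfill{g_{\mathrm{fill}}}
\def\dep{\mathcal{D}}

\begin{document}

\title[Nonuniqueness for the negative $\sigma_k$-Yamabe problem]{Nonuniqueness of viscosity solutions to the $\sigma_k$-Yamabe problem in the negative cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian manifold whose Schouten tensor lies in the negative G\aa rding cone, the $\sigma_k$-Yamabe equation has a Lipschitz viscosity solution. Li and Nguyen asked whether this solution is unique. We show that it need not be. For every $n\ge 6$ and $5\le k\le n$ we construct a closed $n$-manifold with negative definite Schouten tensor on which the equation has uncountably many Lipschitz viscosity solutions. We obtain the same conclusion for the $\sigma_k$-Loewner--Nirenberg problem on a solid torus, in contrast with the known uniqueness on Euclidean domains. The proof turns the failure of the Ma--Trudinger--Wang condition into a dichotomy for the slope of a solution along a submanifold of codimension two, and then applies a continuity argument.
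\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, with Schouten tensor
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\mathrm{Scal}_g}{2(n-1)}\,g\Big),
\]
and let $\Gamma_k=\{\lambda\in\R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$. The \emph{$\sigma_k$-Yamabe problem in the negative cone} asks for a metric $e^{2w}g$ such that
\begin{equation}\label{Yam}\tag{$\sigma_k$-Yam}
\sigma_k\big(\lambda(-A_{e^{2w}g})\big)=2^{-k}\binom nk,\qquad \lambda(-A_{e^{2w}g})\in\Gamma_k ,
\end{equation}
where the eigenvalues are taken with respect to $e^{2w}g$. Suppose that $\lambda(-A_g)\in\Gamma_k$. Gursky and Viaclovsky \cite{GV} proved $C^0$ and $C^1$ estimates for \eqref{Yam} and solved a family of regularized equations. Li and Nguyen \cite[Theorem 1.4]{LN} deduced that \eqref{Yam} has a Lipschitz viscosity solution.

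The equation is strictly monotone in $w$, so it has at most one $C^2$ solution. On Euclidean domains viscosity solutions also obey a comparison principle \cite{LNW,GLN}, even though they can be singular. Li and Nguyen \cite[Section 1]{LN} asked whether the Lipschitz viscosity solution on a closed manifold is unique. Duncan and Nguyen \cite[Remark 1.3]{DN1} record the corresponding question for manifolds with boundary as open. We answer both questions in the negative. Viscosity solutions are defined in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:main}
Let $n\ge6$ and $5\le k\le n$. There is a closed, connected, smooth Riemannian manifold $(M^n,g)$ with $A_g$ negative definite on which \eqref{Yam} has uncountably many Lipschitz viscosity solutions. More precisely, there are points $z_0,z_1\in M$ and a nonempty open interval $I$ such that every number in $I$ equals $w(z_1)-w(z_0)$ for some such solution $w$.
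\end{Theorem}

\begin{Remark}
Our construction does not cover $2\le k\le4$ or $n=k=5$, and we make no claim about uniqueness in those cases.
\end{Remark}

\subsection{A Key Example}

The nonuniqueness originates in a solid torus inside $M$. On the solid torus alone it gives the following statement about the $\sigma_k$-Loewner--Nirenberg problem.

\begin{Theorem}\label{thm:LN}
Let $n\ge6$ and $5\le k\le n$. There is a smooth metric $\bar g$ on $\overline X=\overline{B^2}\times\T^{n-2}$ for which \eqref{Yam}, with $g=\bar g$, has uncountably many locally Lipschitz viscosity solutions in the interior, all satisfying
\[
e^{w(z)}\operatorname{dist}_{\bar g}(z,\partial\overline X)\to1\qquad\text{as }z\to\partial\overline X .
\]
\end{Theorem}

\subsection{Remarks on the main theorem and proof strategy}

Equation \eqref{Yam} is a Hessian equation for $\nabla^2w-\mathcal A(z,\nabla w)$, where $\mathcal A(z,p)=A_g+p\otimes p-\frac12|p|^2g$. For $V\perp\eta$ we have
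\[
D^2_{p_lp_m}\mathcal A_{ij}\,V^iV^j\eta^l\eta^m=-|V|^2|\eta|^2 ,
\]
so the condition of Ma, Trudinger and Wang \cite{MTW} fails by a definite amount.

Our final continuity argument draws on the work of Abedin and Kitagawa \cite{AK} on parabolic optimal transport, which builds on Warren \cite{Wa}. They quantify the failure of the MTW condition and obtain a scalar inequality whose solution set has a gap. The quantity in their inequality is continuous in time, so it cannot cross the gap. Our dichotomy resembles theirs, with a different quantity and a different parameter; we do not use their estimates.

Our quantity is the slope of a solution normal to the core $Z$ of the solid torus. Suppose a function is constant along $Z$ and has normal gradient $\xi$ there. After rescaling, the part of $\nabla^2w-\mathcal A$ tangent to $Z$ is a matrix polynomial
\[
P(\xi)=\tfrac12|\xi|^2I+B(\xi)+S_* .
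\]
The quadratic term is the MTW defect, and $B$ comes from the second fundamental form of $Z$. Admissibility requires the sum of the $n-k+1$ smallest eigenvalues of $P(\xi)$ to be positive. We choose $B$ and $S_*$ so that this sum is nonpositive for $|\xi|\le2$, negative for $|\xi|=2$, and zero on a circle $|\xi|=t_1\in(0,2)$. It is positive for large $|\xi|$, and this leaves room for an admissible metric in the conformal class.

We then perturb the metric so that a multiple of $\mu I$ is added to $P$. For $\mu<0$ the whole disc $|\xi|\le2$ is forbidden, and the solution must have a conical well of slope at least $2$ along $Z$. For $\mu>0$ the circle $|\xi|=t_1$ is allowed, and the slope is at most $t_1$. The resulting gap in the depth of the well does not close as $\mu\to0$ (Proposition \ref{prop:dichotomy}). Solutions of the regularized equations depend continuously on $\mu$, so they must cross the gap. Their limits give one solution at $\mu=0$ for each depth in the gap.

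\subsection{Comments on related literature}

\subsubsection{Existence and uniqueness}
Gonz\'alez, Li and Nguyen \cite{GLN} proved existence and uniqueness of viscosity solutions to the $\sigma_k$-Loewner--Nirenberg problem on smooth bounded Euclidean domains, using the comparison principle of Li, Nguyen and Wang \cite{LNW}. On Riemannian manifolds with boundary, Duncan and Nguyen \cite{DN1,DN2} obtained locally Lipschitz solutions for $k\le n/2$ and in some further cases. Their solutions are smooth and unique for cones containing $(1,0,\dots,0)$, a class which excludes $\Gamma_k$ for $k\ge2$. We know of no earlier example in which uniqueness fails.

\subsubsection{Singular solutions}
Li and Nguyen \cite{LN} showed that on an annulus the normal derivative of the solution jumps across an interval of forbidden slopes. This is the closest precedent for our analysis of slopes, although in their example the solution is unique. Further results on singularities are in \cite{LNX,DN3}. Partial regularity is studied in \cite{WuJ}, and regularity on convex domains in \cite{WuW}. Our lower barrier is conical along a submanifold, like Caffarelli's Lipschitz solutions of the Monge--Amp\`ere equation \cite{Ca}.

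\subsubsection{Geometric constructions}
We close up the solid torus by the generalized Dehn filling used by Anderson \cite{An}. We prescribe the curvature along $Z$ with a logarithmic cutoff, a standard device from the local flexibility of open differential relations; see \cite{BH}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} defines viscosity solutions and collects estimates for the regularized equations. Section \ref{sec:construction} constructs the manifolds and the family of metrics. Section \ref{sec:estimates} proves the dichotomy, and Section \ref{sec:proofs} proves Theorems \ref{thm:main} and \ref{thm:LN}. The matrix polynomial $P$ is constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Setup}
Throughout, $n\ge6$ and $5\le k\le n$ are fixed, and
\[
d:=n-2,\qquad q:=n-k+1 .
\]
For a symmetric matrix $E$, we let $\Theta(E)$ be the sum of its $q$ smallest eigenvalues. The function $\Theta$ is Lipschitz and nondecreasing.

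Put $S_g:=-A_g$ and
\[
W_g[u]:=-A_{e^{2u}g}=S_g+\nabla^2u-du\otimes du+\tfrac12|\nabla u|^2g .
\]
From now on eigenvalues are taken with respect to $g$, and we write $W\in\Gamma_k$ for $\lambda(W)\in\Gamma_k$. Set $f:=\big(\sigma_k/\binom nk\big)^{1/k}$ on $\Gamma_k$. Then \eqref{Yam} reads
\[
f(W_g[w])=\tfrac12e^{2w},\qquad W_g[w]\in\Gamma_k .
\]

We use the following standard facts \cite{CNS}. The function $f$ is concave and homogeneous of degree one, satisfies $f(I)=1$, and vanishes on $\partial\Gamma_k$. If $W\in\Gamma_k$ and $W'\ge W$, then $W'\in\Gamma_k$ and $f(W')\ge f(W)$. Deleting one entry of a vector in $\Gamma_j$ gives a vector in the cone $\Gamma_{j-1}$ of one dimension less. Deleting $k-1$ entries therefore shows that
\begin{equation}\label{partialtrace}
W\in\Gamma_k\quad\Longrightarrow\quad\text{any $q$ eigenvalues of $W$ have positive sum.}
\end{equation}

The next definition is that of \cite{LN}, written in the variable $w$.

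\begin{Definition}\label{def:visc}
A continuous function $w$ is a \emph{viscosity solution} of \eqref{Yam} if the following hold for every $C^2$ function $\varphi$.
\begin{enumerate}[(i)]
\item At a local maximum of $w-\varphi$, we have $W_g[\varphi]\in\Gamma_k$ and $f(W_g[\varphi])\ge\frac12e^{2w}$.
\item At a local minimum of $w-\varphi$, either $W_g[\varphi]\notin\Gamma_k$ or $f(W_g[\varphi])\le\frac12e^{2w}$.
\end{enumerate}
\end{Definition}

The notion is conformally invariant: $w$ is a solution for $g$ if and only if $w-u$ is a solution for $e^{2u}g$, for any smooth $u$.

\subsection{The Regularized Problem}
For $\e\in(0,1]$ consider
\begin{equation}\label{Reg}\tag{Reg$_\e$}
F_\e(W_g[u])=\tfrac12e^{2u},\qquad F_\e(W):=f\Big(\frac{W+\e(\tr W)g}{1+n\e}\Big),
\end{equation}
where the argument of $f$ is required to lie in $\Gamma_k$. The function $F_\e$ is concave, increasing and homogeneous of degree one, and $F_\e(g)=1$. The main theorem of \cite{GV}, with their parameter $t=1-(n-2)\e$, gives the following: \emph{if $M$ is closed and connected and the conformal class of $g$ contains a metric with negative definite Schouten tensor, then \eqref{Reg} has a unique smooth solution.}

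The estimates below are also from \cite{GV}. We include the proofs because we need to know what the constants depend on.

\begin{Proposition}\label{prop:reg}
Let $(M,g)$ be closed and connected. Suppose that a smooth function $u_*$ satisfies $|u_*|\le\Lambda$ and $\Lambda^{-1}g\le W_g[u_*]\le\Lambda g$, and that $|\mathrm{Rm}_g|+|\nabla\mathrm{Rm}_g|\le\Lambda$.
\begin{enumerate}[(i)]
\item The solution of \eqref{Reg} satisfies $|u|\le C_0$ and $|\nabla u|\le C_1$, where $C_0$ and $C_1$ depend only on $n$ and $\Lambda$.
\item For fixed $\e$, the solution varies continuously along smooth families of such metrics.
\item Suppose $g_j\to g$ smoothly, $\e_j\to0$, and the corresponding solutions $u_j$ converge uniformly to $w$. Then $w$ is a Lipschitz viscosity solution of \eqref{Yam} for $g$.
\end{enumerate}
\end{Proposition}

\begin{proof}
At a maximum of $u-u_*$ we have $W_g[u]\le W_g[u_*]$, hence $e^{2u}\le2\Lambda$. At a minimum we get $e^{2u}\ge2/\Lambda$ in the same way. This gives $C_0$.

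Let $F^{ij}$ be the derivative of $F_\e$ at $W_g[u]$, and let $\mathcal T:=F^{ij}g_{ij}$. Define
\[
\mathcal L\psi:=F^{ij}\big(\psi_{ij}-2u_i\psi_j+\langle\nabla u,\nabla\psi\rangle g_{ij}\big).
\]
Differentiating the equation, and using homogeneity, we find
\begin{align*}
\mathcal L\big(\tfrac12|\nabla u|^2\big)&\ge F^{ij}u_{li}u_{lj}-C\big(|\nabla u|+|\nabla u|^2\big)\mathcal T,\\
\mathcal Lu&\ge-F^{ij}u_iu_j+\big(\tfrac12|\nabla u|^2-C\big)\mathcal T .
\end{align*}
Let $\phi(u):=\frac12e^{2(u-C_0)}$, so that $\phi''-(\phi')^2-\phi'\ge0$. Consider a maximum point of $|\nabla u|e^{\phi(u)}$, and assume $|\nabla u|\ge1$ there. At this point $\nabla\log|\nabla u|=-\phi'\nabla u$. Also $F^{ij}u_{li}u_{lj}\ge F^{ij}|\nabla u|_i|\nabla u|_j$. Hence
\[
0\ge\mathcal L\big(\log|\nabla u|+\phi(u)\big)\ge\big(\phi''-(\phi')^2-\phi'\big)F^{ij}u_iu_j+\phi'\big(\tfrac12|\nabla u|^2-C\big)\mathcal T-C\mathcal T .
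\]
Since $\mathcal T>0$ and $\phi'\ge e^{-4C_0}$, this gives $C_1$.

The linearization of \eqref{Reg} is $\mathcal L-e^{2u}$, which is invertible. So (ii) follows from the implicit function theorem and uniqueness.

For (iii) we may assume that the local extremum of $w-\varphi$ is strict. Then $u_j-\varphi$ has local extrema of the same type at points converging to it. There $W_{g_j}[\varphi]\ge W_{g_j}[u_j]$ in the case of a maximum, and the reverse inequality holds in the case of a minimum. For $c>0$ the set $\{W\in\Gamma_k:f(W)\ge c\}$ is closed and the set $\{W\in\Gamma_k:f(W)>c\}$ is open, so we can pass to the limit.
\end{proof}

The argument for (iii) also shows that locally uniform limits of viscosity solutions are viscosity solutions.

\section{Construction of the Metrics}\label{sec:construction}

Let $\ell:=4\pi/(n-1)$, $\T^d:=\R^d/\ell\Z^d$ and $X:=\R^2\times\T^d$. We write points of $X$ as $(y,x)$, and set $r:=|y|$ and $Z:=\{y=0\}$. We first place arbitrarily large parts of $X$ inside closed manifolds.

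\begin{Lemma}\label{lem:filling}
There are a constant $s_0\ge4$ and a complete metric $\gfill=g_B+s^2|dx|^2$ on $X$ with the following properties.
\begin{enumerate}[(i)]
\item The metric $g_B$ on $\R^2$ is rotationally symmetric, and $y$ is a normal coordinate for it. The function $s=s(r)$ is smooth on $\R^2$ and increases from $1$ to $\infty$.
\item On $\{s\ge s_0\}$ the metric is hyperbolic:
\[
\gfill=s^{-2}ds^2+s^2(d\vartheta^2+|dx|^2),\qquad\vartheta\in\R/\ell\Z .
\]
\item For a sequence of numbers $R\to\infty$, the region $\{s\le R\}$ embeds isometrically in a closed connected manifold $(M_R,g)$ with $\frac14g\le S_g\le g$. The curvature of $M_R$ and its first derivative are bounded independently of $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $s\ge1$ set
\[
V(s):=s^2-\chi(s/s_0)\,s^{3-n},\qquad \gfill:=V^{-1}ds^2+V\,d\vartheta^2+s^2|dx|^2 .
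\]
Since $V(1)=0$ and $V'(1)=n-1=4\pi/\ell$, the first two terms define a smooth metric $g_B$ on the plane. The curvature operator is diagonal in the coordinate frame, with sectional curvatures $-V''/2$, $-V'/(2s)$ and $-V/s^2$. Where $\chi=1$ these give $\mathrm{Ric}=-(n-1)\gfill$, so $S=\frac12\gfill$. Elsewhere they equal $-1+O(s_0^{1-n})$. We fix $s_0$ so large that $\frac14\gfill\le S\le\gfill$. This proves (i) and (ii).

For (iii), consider the quadratic form $|v|^2-v_0v_n$ in the variables $(v_0,v,v_n)\in\R\times\R^{n-1}\times\R$. Let $G$ be the group of integer points in the identity component of its orthogonal group. It is a lattice acting on $\mathbb H^n$ \cite{BHC}, and its cusps correspond to rational isotropic lines. Fix a $G$-invariant family of disjoint horoballs centered at these lines.

For $m\ge3$ let $G(m)$ be the principal congruence subgroup of level $m$. By Minkowski's lemma, an integer matrix of finite order congruent to the identity modulo $m$ is the identity. So $G(m)$ is torsion free. Moreover, an element of $G(m)$ fixing a rational isotropic line $\mathfrak l$ acts trivially on the positive definite lattice in $\mathfrak l^\perp/\mathfrak l$. It therefore acts on the corresponding horospheres by translations. Thus every cusp of $\mathbb H^n/G(m)$ has a flat torus as its cross-section.

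For $\mathfrak l=\R(0,0,1)$ these translations are the maps
\[
(v_0,v,v_n)\mapsto\big(v_0,\ v+v_0b,\ v_n+2\langle v,b\rangle+v_0|b|^2\big),\qquad b\in m\Z^{n-1}.
\]
So this cusp is bounded by a cubical torus whose side is proportional to $m$. Write the side as $\ell R$, and take $m$ so large that $R>s_0$. The boundary of $\{s\le R\}\subset X$ is the same torus, and we glue this region in place of the cusp.

In each other cusp, let $\Lambda'$ be the translation lattice of the bounding horosphere. Choose a primitive vector $b\in\Lambda'$ with $R':=|b|/\ell>s_0$. The boundary of $\{s\le R'\}\subset\R^2\times\R^d$ is isometric to $\R^{n-1}/\Z b$. The group $\Lambda'/\Z b$ acts on it by rotations in $\vartheta$ combined with translations in $x$. This extends to a free, cocompact, isometric action on $\{s\le R'\}$, and we glue in the quotient.

The metrics agree near the gluing tori. The resulting manifold $M_R$ is locally isometric to $\mathbb H^n$ or to $(X,\gfill)$, so the curvature bounds hold.
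\end{proof}

Next we modify the metric near $Z$, within the class of metrics $g=g_B+h_{ij}(y)\,dx^idx^j$. For such a metric and a function $\varphi=\varphi(y)$, the reflection $x\mapsto-x$ shows that $W_g[\varphi]$ is block diagonal. Its base and fiber blocks are
\begin{align}
W^B[\varphi]&=S^B+\nabla_B^2\varphi-d\varphi\otimes d\varphi+\tfrac12|\nabla\varphi|^2g_B,\label{baseblock}\\
W^F[\varphi]&=S^F+\tfrac12\partial_{\nabla\varphi}h+\tfrac12|\nabla\varphi|^2h,\label{fiberblock}
\end{align}
where $S^B$ and $S^F$ are the blocks of $S_g$. Up to terms that depend only on $y$, $h$ and $\partial h$, the fiber block of the Ricci tensor is $-\frac12\Delta_Bh$ and the scalar curvature is $-\tr(h^{-1}\Delta_Bh)$. Therefore
\begin{equation}\label{SF}
S^F=\frac1{2(n-2)}\Big(\Delta_Bh-\frac{\tr(h^{-1}\Delta_Bh)}{n-1}\,h\Big)+\mathcal R(y,h,\partial h)
\end{equation}
with $\mathcal R$ smooth.

Let $P(\xi)=\frac12|\xi|^2I+B(\xi)+S_*$, the number $t_1\in(0,2)$ and the group $\mathcal G$ be as in Lemma \ref{lem:matrix}. Call $h$ \emph{equivariant} if $h(Oy)=\hat Oh(y)\hat O^T$ for all $(O,\hat O)\in\mathcal G$. In that case the maps
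\begin{equation}\label{isometries}
(y,x)\mapsto(Oy,\hat Ox+x_0),\qquad(O,\hat O)\in\mathcal G,\quad x_0\in\R^d,
\end{equation}
are isometries of the universal cover $\R^2\times\R^d$. They act transitively on each level set of $r$.

Given a family $h^\mu$ and a number $a>0$, let $E(\mu,r,t)$ be the matrix $(h^\mu)^{-1/2}W^F(h^\mu)^{-1/2}$ obtained from \eqref{fiberblock} at $y=re_1$ with $\nabla\varphi=ate_1$. It is smooth in $(\mu,r,t)$. Suppose $h^\mu$ is equivariant and $\varphi$ is radial. Then the eigenvalues of $W^F[\varphi]$ at radius $r$ are those of $E(\mu,r,\varphi'(r)/a)$.

\begin{Lemma}\label{lem:metrics}
There are $a,\mu_0>0$, a smooth function $u_*(y)$, and a smooth family of equivariant metrics $g^\mu=g_B+h^\mu$ on $X$, $|\mu|\le\mu_0$, with the following properties.
\begin{enumerate}[(i)]
\item We have $W_{g^\mu}[u_*]>0$ everywhere. On $\{s\ge2\}$ we have $g^\mu=\gfill$ and $u_*=0$.
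\item $E(\mu,0,t)=a^2P(te_1)+\kappa\mu I$, where $\kappa:=2/((n-1)(n-2))$.
\item The function $\theta(r,t):=\Theta(E(0,r,t))$ is smooth near $(0,t_1)$, and at that point
\[
\theta=0,\qquad\partial_t\theta=0,\qquad c:=\partial_r\theta>0 .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{First order terms.} Fix $T$ so large that $P(Te_1)>0$. Let $\chi_0(y)$ be a radial cutoff supported in $\{s<2\}$ and equal to $1$ near $0$. Set
\[
h_1:=s^2I+2a\chi_0B(y),\qquad u_1:=aT\chi_0\,y_1 .
\]
We fix $a>0$ so small that $h_1>0$ and $W_{g_B+h_1}[u_1]>0$ everywhere. Note that $h_1$ is equivariant, that $h_1(0)=I$, and that $\frac12\partial_ph_1(0)=aB(p)$.

\emph{Second and third order terms.} Near $y=0$ consider
\[
h_2:=h_1+|y|^2Q+K|y|^2B(y),\qquad u_2:=u_1+N|y|^2,
\]
with $Q\in\Sym(d)$ and $K,N\in\R$. By \eqref{SF}, the term $|y|^2Q$ adds
\[
\frac2{n-2}\Big(Q-\frac{\tr Q}{n-1}I\Big)
\]
to $S^F(0)$. This is an invertible linear function of $Q$, because $d\ne n-1$. So there is a unique $Q$ for which $S^F(0)=a^2S_*$. Both $S_*$ and the value of $S^F(0)$ for $h_1$ commute with every $\hat O$. Hence so does $Q$, and $h_2$ is equivariant. By \eqref{fiberblock}, the fiber block for $h_2$ at $y=0$ with gradient $a\xi$ is $a^2P(\xi)$.

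Define $\theta$ using $h_2$. By Lemma \ref{lem:matrix}(iii), the $q$ smallest eigenvalues of $P(t_1e_1)$ vanish and the others are positive. So $\theta$ is smooth near $(0,t_1)$ and vanishes there. Its first derivatives at that point are $\tr(\Pi\,\partial E)$, where $\Pi$ is the orthogonal projection onto $\ker P(t_1e_1)$. By Lemma \ref{lem:matrix}(ii), the function $\theta(0,\cdot)$ has a local maximum at $t_1$. Thus $\partial_t\theta(0,t_1)=0$, which says that
\[
\tr\big(\Pi B(e_1)\big)=-qt_1 .
\]
In the plane $\Delta(|y|^2B(y))=8B(y)$, and $B$ is trace free. By \eqref{fiberblock} and \eqref{SF}, the cubic term therefore changes $E$ by $\frac{4K}{n-2}rB(e_1)+O(r^2)$. It contributes $-\frac{4Kqt_1}{n-2}$ to $\partial_r\theta(0,t_1)$. We fix $K$ so negative that $\partial_r\theta(0,t_1)>0$.

The fiber block of $W_{g_B+h_2}[u_2]$ at $y=0$ is $a^2P(Te_1)>0$. We fix $N$ so large that the base block at $y=0$ is also positive definite.

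\emph{Gluing.} Fix a smooth function $\chi_1:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\rho>0$ let $\zeta(y):=\chi_1(\log|y|/\log\rho)$. Then $\zeta=1$ for $|y|\le\rho^2$, $\zeta=0$ for $|y|\ge\rho$, and
\[
|y||\partial\zeta|+|y|^2|\partial^2\zeta|\le C/|\log\rho| .
\]
Set
\[
h^0:=h_1+\zeta(h_2-h_1),\qquad u_*:=u_1+\zeta(u_2-u_1).
\]
The differences $h_2-h_1$ and $u_2-u_1$ vanish to second order at $0$. The tensor $W$ is affine in the second derivatives of $(h,u)$, with coefficients depending smoothly on $y$ and the $1$-jets. Hence, uniformly on $|y|\le\rho$ as $\rho\to0$,
\[
W_{g_B+h^0}[u_*](y)=(1-\zeta)\,W_{g_B+h_1}[u_1](0)+\zeta\,W_{g_B+h_2}[u_2](0)+o(1).
\]
Both matrices on the right are positive definite. We fix $\rho$ so small that the left side is positive definite as well.

Finally, set $h^\mu:=h^0+\mu\zeta|y|^2I$. Property (i) holds for small $|\mu|$ by continuity. The last term adds $\kappa\mu I$ to $S^F(0)$, which gives (ii). Property (iii) holds because $h^0=h_2$ near $0$.
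\end{proof}

We also write $g^\mu$ for the metric on $M_R$ obtained by making this modification in $\{s\le2\}\subset M_R$, and we extend $u_*$ by zero. Let $u_{\e,\mu}$ be the solution of \eqref{Reg} on $(M_R,g^\mu)$. By Proposition \ref{prop:reg},
\begin{equation}\label{uniform}
|u_{\e,\mu}|\le C_0,\qquad|\nabla u_{\e,\mu}|\le C_1,
\end{equation}
with constants independent of $\e$, $\mu$ and $R$.

\section{Estimates Near the Core Torus}\label{sec:estimates}

The maps \eqref{isometries} do not act on $M_R$. However, the long hyperbolic collar forces the solutions to be almost invariant under them.

\begin{Lemma}\label{lem:radial}
There is a constant $C_2$, independent of $\e$, $\mu$ and $R$, with the following property. Let $L\ge1$ and $s_0e^L\le s_*\le Re^{-L}$. Then $u=u_{\e,\mu}$ satisfies $|u|\le C_2/L$ on $\{s=s_*\}$, and
\[
|u(z)-u(z')|\le2C_2/L\qquad\text{whenever }s(z)=s(z')\le s_* .
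\]
\end{Lemma}

\begin{proof}
By \eqref{uniform} we may assume that $L$ is large. The collar $\{|\log(s/s_*)|\le L\}$ is hyperbolic, and $\log s$ has bounded gradient and Hessian there. So the function $b:=C_0L^{-2}\log^2(s/s_*)$ satisfies
\[
\big(\tfrac12-C/L\big)g^\mu\le W_{g^\mu}[\pm b]\le\big(\tfrac12+C/L\big)g^\mu .
\]
On the boundary of the collar, $u-b\le0$. At an interior maximum of $u-b$, equation \eqref{Reg} gives $e^{2u}\le1+2C/L$. Hence $u-b\le C/L$ throughout the collar. Considering the minimum of $u+b$ gives the corresponding lower bound. Since $b=0$ on $\{s=s_*\}$, the first claim follows.

Now maximize $u(z)-u(z')$ over the compact set of pairs with $s(z)=s(z')\le s_*$. Suppose the maximum exceeds $2C_2/L$. Then it is attained with $s(z)<s_*$. Lift $u$ to the universal cover, and choose an isometry $\iota$ of the form \eqref{isometries} taking a lift of $z'$ to a lift of $z$. Since $\iota$ preserves $s$, the function $u\circ\iota-u$ has a local maximum at the lift of $z'$. There $W_{g^\mu}[u\circ\iota]\le W_{g^\mu}[u]$. Both functions solve \eqref{Reg}, so $u(z)\le u(z')$. This is a contradiction.
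\end{proof}

We now construct two barriers. It is essential that they are valid up to a radius $r_0$ that does not shrink as $\mu\to0$.

\begin{Lemma}\label{lem:barrier}
There are $A\ge1$ and $r_0>0$, independent of $\mu$ and $R$, with $s(r_0)\le2$ and $Ar_0\le\frac12a(2-t_1)$, such that the functions
\[
\varphi:=at_1r+\tfrac12Ar^2,\qquad\psi_\eta:=2a\sqrt{r^2+\eta^2}
\]
have the following properties.
\begin{enumerate}[(i)]
\item If $0\le\mu\le\mu_0$, then $W_{g^\mu}[\varphi]\in\Gamma_k$ and $f(W_{g^\mu}[\varphi])>\frac12e^{2C_0}$ on $\{0<r\le r_0\}$.
\item If $-\mu_0\le\mu<0$ and $\eta>0$ is small enough, depending on $\mu$, then $W_{g^\mu}[\psi_\eta]\notin\Gamma_k$ at every point of $\{r\le r_0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We choose $A$ first and then $r_0$, decreasing $r_0$ finitely many times. By Lemma \ref{lem:metrics}(ii), $\partial_\mu E=\kappa I+O(r)$. So for small $r_0$,
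\begin{equation}\label{monotone}
E(\mu,r,t)\ \text{ is increasing in $\mu$, for }0\le r\le r_0\text{ and }0\le t\le2 .
\end{equation}

(i) The condition on $Ar_0$ ensures that $t:=\varphi'/a=t_1+Ar/a$ lies in $[t_1,2]$. In a polar orthonormal frame, \eqref{baseblock} gives $W^B[\varphi]=\diag(A,\varphi'/r)+O(1)$, with an error bounded independently of $A$ and $\mu$. Hence, for large $A$ and small $r_0$,
\[
W^B[\varphi]\ge\diag\Big(\frac A2,\frac{at_1}{2r}\Big).
\]

By \eqref{monotone}, the fiber block is bounded below by $E(0,r,t)$. Let $2c_0$ be the least positive eigenvalue of $a^2P(t_1e_1)$. For small $r_0$, the largest $d-q=k-3$ eigenvalues of $E(0,r,t)$ are at least $c_0$. The remaining ones form a vector $\nu\in\R^q$ with $|\nu|=O_A(r)$. By Lemma \ref{lem:metrics}(iii),
\[
\sigma_1(\nu)=\theta(r,t_1+Ar/a)=cr+O_A(r^2)\ge\tfrac12cr .
\]
This is where we use that $\partial_t\theta(0,t_1)=0$.

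By monotonicity it suffices to examine the vector $(\omega,\nu)\in\R^n$, where
\[
\omega:=\Big(\frac A2,\frac{at_1}{2r},c_0,\dots,c_0\Big)\in\R^{k-1}.
\]
We have $\sigma_l(\omega,\nu)=\sum_i\sigma_{l-i}(\omega)\sigma_i(\nu)$. Here $\sigma_j(\omega)=O_A(1/r)$ for all $j$, and $\sigma_i(\nu)=O_A(r^i)$. For $1\le l\le k-1$ this gives
\[
\sigma_l(\omega,\nu)=\sigma_l(\omega)+O_A(1),
\]
which is positive for small $r$, because $\sigma_l(\omega)$ is bounded below by a positive multiple of $1/r$. For $l=k$ it gives
\[
\sigma_k(\omega,\nu)=\sigma_{k-1}(\omega)\sigma_1(\nu)+O_A(r)\ge\tfrac18\,a\,t_1\,c\,c_0^{k-3}A+O_A(r).
\]
The coefficient of $A$ is positive and independent of $A$. Taking $A$ large and then $r_0$ small proves (i).

(ii) By Lemma \ref{lem:matrix}(ii), $\Theta(E(0,0,2))<0$. So there is $t_*<2$ such that, after decreasing $r_0$, we have $\Theta(E(0,r,t))<0$ on $[0,r_0]\times[t_*,2]$. By \eqref{monotone} the same holds for every $\mu<0$.

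Now fix $\mu<0$. Lemmas \ref{lem:metrics}(ii) and \ref{lem:matrix}(ii) give
\[
\Theta(E(\mu,0,t))\le q\kappa\mu<0\qquad\text{for all }t\in[0,2].
\]
So there is $r_\mu>0$ with $\Theta(E(\mu,r,t))<0$ on $[0,r_\mu]\times[0,2]$. The ratio $\psi_\eta'/a=2r/\sqrt{r^2+\eta^2}$ lies in $[0,2)$, and for small $\eta$ it is at least $t_*$ whenever $r\ge r_\mu$. Thus at every point of $\{r\le r_0\}$, some $q$ eigenvalues of $W_{g^\mu}[\psi_\eta]$ have negative sum. The claim follows from \eqref{partialtrace}.
\end{proof}

Fix points $z_0\in Z$ and $z_1\in\{r=r_0\}$, and define the \emph{depth} of a function $w$ by
\[
\dep(w):=w(z_1)-w(z_0).
\]
Set
\[
\gamma:=\tfrac14ar_0(2-t_1),\qquad D_1:=2ar_0-2\gamma,\qquad D_2:=2ar_0-\gamma .
\]
These numbers do not depend on $R$, and $D_1<D_2$. Apply Lemma \ref{lem:radial} with $s_*=\sqrt{s_0R}$ and $L=\frac12\log(R/s_0)$. It provides $R_0$ such that, for $R\ge R_0$,
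\begin{equation}\label{osc}
\operatorname*{osc}_{\{r=r_0\}}u_{\e,\mu}\le\gamma\qquad\text{for all $\e$ and $\mu$.}
\end{equation}

\begin{Proposition}\label{prop:dichotomy}
Let $R\ge R_0$ and $0<|\mu|\le\mu_0$. Let $w$ be a uniform limit of $u_{\e_j,\mu}$ along a sequence $\e_j\to0$. Then either
\begin{enumerate}[(i)]
\item $\mu>0$ and $\dep(w)\le D_1$, or
\item $\mu<0$ and $\dep(w)\ge D_2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:reg}(iii), $w$ is a viscosity solution for $g^\mu$. It satisfies $|w|\le C_0$ and the oscillation bound \eqref{osc}. Let $U$ be the compact set $\{r\le r_0\}$.

\textbf{Case 1: $\mu>0$.} Consider a minimum point of $w-\varphi$ on $U$. By Lemma \ref{lem:barrier}(i) and Definition \ref{def:visc}(ii), it does not lie in $\{0<r<r_0\}$.

Suppose that it lies on $Z$. Since $P(t_1e_1)\ge0$ and $\mu>0$, there is $t\in(0,t_1)$ with $a^2P(te_1)+\kappa\mu I>0$. For any $N>0$, the smooth function $\tilde\varphi:=aty_1+N|y|^2$ satisfies $\tilde\varphi\le\varphi$ near $Z$, with equality on $Z$. So $w-\tilde\varphi$ has a local minimum at the same point. There the fiber block of $W_{g^\mu}[\tilde\varphi]$ is the positive definite matrix $a^2P(te_1)+\kappa\mu I$, and the base block is $2NI+O(1)$. Hence $W_{g^\mu}[\tilde\varphi]$ is positive definite for large $N$, and $f(W_{g^\mu}[\tilde\varphi])\to\infty$ as $N\to\infty$. This contradicts Definition \ref{def:visc}(ii).

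The minimum is therefore attained on $\{r=r_0\}$, and
\[
w(z_0)\ge\min_{\{r=r_0\}}w-\varphi(r_0)\ge w(z_1)-\gamma-\varphi(r_0).
\]
Now $at_1r_0=2ar_0-4\gamma$ and $\frac12Ar_0^2\le\gamma$, so $\varphi(r_0)\le2ar_0-3\gamma$. This gives $\dep(w)\le D_1$.

\textbf{Case 2: $\mu<0$.} By Lemma \ref{lem:barrier}(ii) and Definition \ref{def:visc}(i), for small $\eta$ the function $w-\psi_\eta$ has no local maximum in the interior of $U$. Therefore
\[
w(z_0)-2a\eta\le\max_{\{r=r_0\}}w-2ar_0\le w(z_1)+\gamma-2ar_0 .
\]
Letting $\eta\to0$ gives $\dep(w)\ge D_2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:LN}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $R\ge R_0$ from the sequence in Lemma \ref{lem:filling}, and fix $D\in(D_1,D_2)$. Let $0<\delta\le\mu_0$. By \eqref{uniform}, the Arzel\`a--Ascoli theorem and Proposition \ref{prop:dichotomy}, there is $\e\in(0,\delta]$ such that
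\[
\dep(u_{\e,\delta})<D<\dep(u_{\e,-\delta}).
\]
For this fixed $\e$, the map $\mu\mapsto\dep(u_{\e,\mu})$ is continuous by Proposition \ref{prop:reg}(ii). So there is $\mu\in(-\delta,\delta)$ with $\dep(u_{\e,\mu})=D$.

Letting $\delta\to0$, we obtain sequences $\e_j\to0$ and $\mu_j\to0$ with $\dep(u_{\e_j,\mu_j})=D$. By \eqref{uniform}, a subsequence of $u_{\e_j,\mu_j}$ converges uniformly to a function $w_D$. By Proposition \ref{prop:reg}(iii), $w_D$ is a Lipschitz viscosity solution of \eqref{Yam} on $(M_R,g^0)$. It satisfies $\dep(w_D)=D$.

Finally, take $M:=M_R$ and $g:=e^{2u_*}g^0$. Then $-A_g=W_{g^0}[u_*]$ is positive definite. The functions $w_D-u_*$ are Lipschitz viscosity solutions for $g$, and their depths fill the interval $I:=(D_1,D_2)-\dep(u_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LN}]
Fix $D\in(D_1,D_2)$. For each $R\ge R_0$ in the sequence, restrict the solution $w_D$ on $M_R$ to $\{s<R\}\subset X$. The bounds \eqref{uniform} are independent of $R$. So along a subsequence $R\to\infty$ these functions converge locally uniformly to a Lipschitz viscosity solution $w$ on $(X,g^0)$, with $\dep(w)=D$. Lemma \ref{lem:radial} passes to these limits and gives
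\[
|w|\le\frac{C_2}{\log(s/s_0)}\qquad\text{on }\{s\ge es_0\}.
\]

Let $\varrho:=1/s$ and $\bar g:=\varrho^2g^0$. On $\{s\ge s_0\}$ we have $\bar g=d\varrho^2+d\vartheta^2+|dx|^2$. Thus $\bar g$ extends smoothly to $\overline X=\overline{B^2}\times\T^d$, and $\varrho$ is the distance to the boundary when $\varrho$ is small. The function $\bar w:=w-\log\varrho$ is a locally Lipschitz viscosity solution for $\bar g$, and $e^{\bar w}\varrho=e^w\to1$ at the boundary. Different values of $D$ give different solutions.
\end{proof}

\appendix

\section{Properties of a matrix polynomial}\label{app}

Recall that $d=n-2$, that $q=n-k+1$, and that $\Theta$ is the sum of the $q$ smallest eigenvalues.

\begin{Lemma}\label{lem:matrix}
Let $n\ge6$ and $5\le k\le n$. There are a linear map $B:\R^2\to\Sym(d)$ with trace-free values, a matrix $S_*\in\Sym(d)$, and $t_1\in(0,2)$ such that $P(\xi):=\frac12|\xi|^2I+B(\xi)+S_*$ has the following properties.
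\begin{enumerate}[(i)]
\item The group $\mathcal G$ of pairs $(O,\hat O)\in SO(2)\times O(d)$ satisfying
\[
\hat OS_*\hat O^T=S_*,\qquad\hat OB(\xi)\hat O^T=B(O\xi)\quad\text{for all }\xi
\]
projects onto $SO(2)$.
\item $\Theta(P(\xi))\le0$ for $|\xi|\le2$, and the inequality is strict for $|\xi|=2$.
\item For $|\xi|=t_1$, the matrix $P(\xi)$ is positive semidefinite and its kernel has dimension exactly $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $j:=1$ if $k\ge6$, and $j:=2$ if $k=5$. In both cases $j\le q$. We first construct an affine map $\mathcal C:\R^2\to\Sym(4)$ whose linear part is trace free and which is equivariant as in (i). We also select $j$ of its eigenvalues, as functions of $t=|\xi|$. Denote their sum by $\Sigma(t)$, and set
\[
H(t):=\tfrac12qt^2+\Sigma(t).
\]
The construction will satisfy:
\begin{enumerate}[(a)]
\item $H(1)>\max\{H(0),H(2)\}$, so that $H$ attains its maximum on $[0,2]$ at some $t_1\in(0,2)$;
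\item at $t=t_1$ the selected eigenvalues share a common value $\lambda_*$, and the other $4-j$ eigenvalues are strictly larger.
\end{enumerate}

\emph{The case $k\ge6$.} Let $\beta:=2q$. On $\R\oplus\R\oplus\R^2$ set
\[
\mathcal C(\xi):=\begin{pmatrix}0&\frac14&0\\ \frac14&\beta&\beta\xi^T\\ 0&\beta\xi&\beta I_2\end{pmatrix}.
\]
This is equivariant with $\hat O=\diag(1,1,O)$. Let $\Sigma(t)$ be its smallest eigenvalue. Testing with vectors, and comparing with the matrix in which $\frac14$ is replaced by $0$, we get
\[
\min\{0,\beta(1-t)\}-\tfrac14\le\Sigma(t)\le\min\{0,\beta(1-t)\}.
\]
Hence $H(0)\le0$, $H(2)\le0$ and $H(1)\ge\frac q2-\frac14>0$. This is (a). For $t>0$, the matrix $\mathcal C(te_1)$ is the direct sum of the scalar $\beta$ and a tridiagonal $3\times3$ matrix with nonzero off-diagonal entries. The latter has simple eigenvalues, and $\Sigma\le0<\beta$. This gives (b).

\emph{The case $k=5$.} Let
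\[
J(\xi):=\begin{pmatrix}\xi_1&\xi_2\\ \xi_2&-\xi_1\end{pmatrix},\qquad J_1:=J(e_1),\qquad J_2:=J(e_2).
\]
For a real parameter $b$, set on $\R^2\otimes\R^2$
\[
\mathcal C(\xi):=\big(\tfrac18J_2-qJ_1\big)\otimes I_2+(bI_2+qJ_1)\otimes J(\xi).
\]
This is equivariant with $\hat O=I_2\otimes O'$, where $O'$ is the rotation through half the angle of $O$. Since $J(\xi)$ has eigenvalues $\pm t$, the eigenvalues of $\mathcal C(\xi)$ are
\[
bt\pm\sqrt{\tfrac1{64}+q^2(t-1)^2},\qquad-bt\pm\sqrt{\tfrac1{64}+q^2(t+1)^2}.
\]
Select the two with a minus sign before the square root. Their sum $\Sigma$ does not depend on $b$. We have
\[
H(0)\le-2q,\qquad H(2)\le-2q,\qquad H(1)\ge-2q+\tfrac q2-\tfrac14 ,
\]
which gives (a) and determines $t_1$. Since $t_1>0$, we can now choose $b$ so that the two selected eigenvalues agree at $t_1$. This gives (b).

\emph{Conclusion.} In both cases $k-7+j\ge0$ and $4+(q-j)+(k-7+j)=d$. Define
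\[
P(\xi):=\tfrac12|\xi|^2I+\diag\Big(\mathcal C(\xi)-\big(\lambda_*+\tfrac12t_1^2\big)I_4,\ \ -\tfrac12t_1^2I_{q-j},\ \ I_{k-7+j}\Big).
\]
Property (i) holds with $\hat O$ extended by the identity. Property (iii) follows from (b). For (ii), add the $j$ selected eigenvalues of the first block and the $q-j$ eigenvalues of the second. Since $j\lambda_*=\Sigma(t_1)$, this gives
\[
\Theta(P(\xi))\le H(|\xi|)-H(t_1),
\]
and (ii) follows from (a).
\end{proof}

\end{document}
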